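# A quantum strategy outperforms defection in the Prisoner's Dilemma on every hypergraph network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-player quantum Prisoner's Dilemma (PD) on an arbitrary connected hypergraph network, with mutation and weak selection. We prove that if mutation has no preferred phase, then strategies differing by a phase gate are ranked by their payoff against themselves. In the three-player game, the quantum strategy $\Sigma=i\sigma_y$ is therefore more frequent than defection on every network, for every temptation, every nonzero entanglement and every mutation rate. Our error bounds are uniform in the mutation rate or, at a fixed rate, in the size of the network. If only the Pauli strategies are available, the advantage is lost above a critical temptation, which we determine for every network.

## I. Introduction

Evolutionary games on graphs have been studied since the work of Nowak and May [2]. The scheme of Eisert, Wilkens and Lewenstein [3,4] lets the players use entanglement, which raises the question of whether quantum strategies displace defection in a population.

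Pawela and Sładkowski [1] simulated the three-player PD game with up to five strategies on two types of hypergraph network. They found that the outcome depends on the network and on the temptation, and that defection can do as well as a quantum strategy. Other network studies use a few strategies in two-player games, and rely on simulation [5,6] or on a mean-field approximation [7]. In [6,7] the quantum strategy wins only above an entanglement threshold. Rigorous work on evolutionary stability [8,9] treats well-mixed populations.

For classical games, weak selection on a general structure can be analysed through the genealogy of the neutral process [10–13], also on hypergraphs [14,15]. We use this method, together with the ancestral selection graph [16]. Our new observation is that unrelated mutants dephase the entangled state. The phase of a strategy then matters only in hyperedges filled by its own copies, where the temptation plays no role. This gives a ranking with no threshold in the network, the temptation or the entanglement. It holds for any number of players and for arbitrary quantum operations.

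Our dynamics adds mutation and payoff-blind copying to the imitation rule of [1], and the ranking is proved when payoff-based imitation is slow. Only the symmetry in Proposition 2 applies to the unmodified dynamics of [1].

Section II defines the quantum game, Section III the networks, Section IV the PD game and Section V the dynamics. Section VI contains the results and their proofs, and Section VII the conclusions.

## II. Quantum game theory

Let $X,Y,Z$ be the Pauli matrices and $Z_\varphi=\mathrm{diag}(1,e^{i\varphi})$. The $n\ge2$ players share the state $J|0^n\rangle$, where

$$J=\cos\tfrac\gamma2\,\mathbb 1+i\sin\tfrac\gamma2\,X^{\otimes n},\qquad 0\le\gamma\le\tfrac\pi2 .$$

Each player applies a *strategy*, which may be any quantum channel on that player's qubit. Then $J^\dagger$ is applied and the qubits are measured. We record the outcome of player $i$ as $\omega_i=1$ for $|0\rangle$ (cooperation) and $\omega_i=-1$ for $|1\rangle$ (defection). The payoff is the expected payoff of a symmetric classical game with entries in $[0,\alpha]$.

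We identify a unitary with its channel. For a unitary $U$, the strategy $sU$ applies first $U$ and then $s$. The *self-payoff* $\Pi(s)$ is the payoff of each player when all of them use $s$.

## III. Hypergraphs and hypergraph networks

Let $\mathcal H$ be a connected hypergraph on $N$ agents. Its set $E$ of hyperedges has at least two elements, each of size $n$. Let $k_i$ be the degree of $i$, and for $i\neq j$ let $k_{ij}$ be the number of hyperedges containing both. Put $k_{ii}=0$ and

$$p_{ij}=\frac{k_{ij}}{(n-1)k_i},\qquad \pi_i=\frac{k_i}{n|E|},\qquad c_{ij}=\frac{\pi_ip_{ij}}{\max(k_i,k_j)} .$$

Thus $p_{ij}$ is the probability that $i$ selects $j$ by choosing one of its hyperedges and then another member of it. Both $\pi_ip_{ij}$ and $c_{ij}$ are symmetric in $i,j$. Define

$$\sigma_*=\frac1{n(n+1)2^n}\sum_j\sum_{e\ni j}\sum_{i\notin e}c_{ij}\prod_{l\in e\setminus\{j\}}p_{lj}.\tag{1}$$

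**Lemma 1.** Suppose that the agents of degree greater than $k_0$ have total $\pi$-weight at most $1/[4n(n^2-1)]$. Then

$$\sigma_*\ge\big[4n^2(n^2-1)2^n(n-1)^{n-1}k_0^{\,n}\big]^{-1}.$$

In particular, $\sigma_*$ is always positive.

*Proof.* Choose $e\in E$ and $j\in e$ uniformly, and then $i$ with probability $p_{ji}$. The triple sum in (1) is the expectation of

$$\mathbf 1_{i\notin e}\,\frac{k_j}{\max(k_i,k_j)}\prod_{l\in e\setminus\{j\}}p_{lj}.$$

Every hyperedge has a member of degree at least two. If $j$ is such a member, it selects $i$ through a hyperedge other than $e$ with probability at least $1/2$. Hence $\Pr(i\notin e)\ge1/[2n(n-1)]$.

Both $i$ and $j$ have law $\pi$, so $e\cup\{i\}$ contains an agent of degree greater than $k_0$ with probability at most $1/[4n(n-1)]$. Thus, with probability at least $1/[4n(n-1)]$, the quantity above is at least $k_0^{-n}(n-1)^{1-n}$. ∎

## IV. Multi-player PD game

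Let $R$ and $P<R$ be the payoffs for unanimous cooperation and unanimous defection. The three-player game of [1], with temptation $T>6$ and $\alpha=T$, has the following payoffs.

| Defecting co-players | 0 | 1 | 2 |
|---|---|---|---|
| Cooperate | 6 | 3 | 0 |
| Defect | $T$ | 5 | 1 |

The strategies of [1] are $C=\mathbb 1$, $D=X$, $Q=Z$, $\Sigma=XZ$ and the Hadamard gate $H$, up to global phases.

If all players use $Z_\varphi$, the final state is a combination of $|0^n\rangle$ and $|1^n\rangle$. The second has probability $\lambda=\sin^2\gamma\,\sin^2(n\varphi/2)$. Since $X^{\otimes n}$ commutes with $J$,

$$\Pi(Z_\varphi)=R-\lambda(R-P),\qquad \Pi(XZ_\varphi)=P+\lambda(R-P).\tag{2}$$

Such phase-shifted strategies were studied in [17,18].

For the rest of this section let $n$ be odd and $\gamma=\pi/2$. To a unitary $U$ assign the numbers

$$z=(U^\dagger XU)_{01},\qquad w=i(U^\dagger YU)_{01},\qquad x=(U^\dagger ZU)_{00}.$$

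For a set $A$ of players, $JZ_AJ^\dagger$ equals $Z_A$ if $|A|$ is even, and $i^{|A|-1}Y_AX_{A^c}$ if $|A|$ is odd. Taking expectations in the state $(|0^n\rangle+i|1^n\rangle)/\sqrt2$ gives

$$\mathbb E\prod_{i\in A}\omega_i=\begin{cases}\prod_{i\in A}x_i,&|A|\text{ even},\\[2pt] \operatorname{Re}\prod_{i\in A}w_i\prod_{i\notin A}z_i,&|A|\text{ odd}.\end{cases}\tag{3}$$

The five strategies have the following values.

| | $C$ | $\Sigma$ | $D$ | $Q$ | $H$ |
|---|---|---|---|---|---|
| $z$ | 1 | −1 | 1 | −1 | 0 |
| $w$ | 1 | 1 | −1 | −1 | −1 |
| $x$ | 1 | −1 | −1 | 1 | 0 |

In the three-player game, the payoff of the first player is the expectation of

$$\tfrac18\big[T+23-(T-1)\omega_1+(T+5)(\omega_2+\omega_3)-(T-7)\omega_1(\omega_2+\omega_3)+(T-9)(1-\omega_1)\omega_2\omega_3\big].\tag{4}$$

By (3), $Q$ earns $T$ against two $\Sigma$ players, whereas $\Pi(\Sigma)=6$. So $(\Sigma,\Sigma,\Sigma)$, which is a Nash equilibrium in the restricted strategy set of [17], is not one when $Q$ is available. The advantage of $\Sigma$ proved below has a different origin.

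## V. Evolution of strategies

Each agent uses one strategy $s_i$ in all its hyperedges, and $F_i$ is the sum of its payoffs. The imitation probability of [1] is

$$q_{ij}=\frac{\max(F_j-F_i,0)}{\alpha\max(k_i,k_j)}\in[0,1].$$

Fix $u,\delta\in(0,1]$ and a probability law $\mu$ on strategies. In continuous time, agent $i$ is updated in three ways.

1. **Mutation**, at rate $u$: it draws a new strategy from $\mu$.
2. **Blind copying**, at rate $1$: it selects $j$ with probability $p_{ij}$ and adopts $s_j$.
3. **Selective copying**, at rate $\delta$: it selects $j$ with probability $p_{ij}$ and adopts $s_j$ with probability $q_{ij}$.

We call $\mu$ *phase-symmetric* if it is invariant under $s\mapsto sZ_{2\pi/m}$ for some integer $m\ge n$. The Haar measure on $SU(2)$ is an example. For $n\le4$, so is the uniform law on the 24 Clifford gates, which include all five strategies of [1].

We construct the process from independent Poisson marks on the time lines of the agents. A mutation mark carries an independent *label* of law $\mu$. A copying mark points to an agent $j$, and a selective one also carries a uniform number to be compared with $q_{ij}$.

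Divide the past into blocks of unit length. Almost surely, in some block every agent mutates and nobody copies. The marks therefore determine the configuration $\mathbf s$ at time $0$, and its law is the unique stationary law. The *long-run frequency* of a set $A$ of strategies is

$$\nu(A)=\sum_i\pi_i\Pr(s_i\in A).$$

This is the law of the strategy of a random participant in a random hyperedge. Each $s_i$ is one of the labels created since the beginning of the last such block. The expected number of these labels is finite, so $\nu$ has a bounded density $\rho=d\nu/d\mu$.

Deleting the selective marks gives the *neutral* configuration $\mathbf s^\circ$. The *lineage* of an agent runs backwards in time, follows blind marks, and ends at the first mutation mark it meets. Write $i\sim j$ if two lineages end at the same mark, and $[j]$ for the class of $j$. Given the classes, $\mathbf s^\circ$ assigns to them independent strategies of law $\mu$.

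For a function $\Phi$ of $i,j,e$ and the classes, put

$$\langle\Phi\rangle=\frac1u\sum_{i,j}c_{ij}\sum_{e\ni j}\mathbb E\big[\Phi\,\mathbf 1_{i\not\sim j}\big].$$

Finally, let $v(B,s)$ be the expected payoff of $j$ in $e$ when the class $B$ uses $s$ and the other classes use independent strategies of law $\mu$.

## VI. Results and discussion

### A. The ranking of strategies

**Theorem 1.** Let $\mu$ be phase-symmetric. For every network $\mathcal H$, every payoff table and every $\gamma$,

$$\rho(s)=1+\delta\Big[\frac{\sigma}{\alpha}\,\Pi(s)+W(s)\Big]+\varepsilon(s)\qquad\text{for $\mu$-almost every } s,$$

where the three terms satisfy the following.

- **(a)** The number $\sigma$ depends only on $\mathcal H$ and $u$, and $\sigma\ge\sigma_*>0$.
- **(b)** The function $W$ is continuous, does not depend on $\delta$, and satisfies $W(sZ_\varphi)=W(s)$ for all $s$ and $\varphi$. If $\gamma=\pi/2$ and $\mu$ is invariant under $s\mapsto sX$, then also $W(sX)=W(s)$.
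- **(c)** If $\delta\le u/2$, then $|\varepsilon|\le4(n+2)\delta^2/u^2$.
- **(d)** There are constants $\delta_{\mathcal H}>0$ and $K_{\mathcal H}$, depending only on $\mathcal H$, such that $|\varepsilon|\le K_{\mathcal H}\delta^2$ for all $\delta\le\delta_{\mathcal H}$ and all $u\in(0,1]$.

When $\mu$ is invariant under $s\mapsto sU$, we say that $sU$ is *more frequent* than $s$ if $\nu(AU)>\nu(A)$ for all sufficiently small neighbourhoods $A$ of $s$. For a finite strategy set this means $\nu(\{sU\})>\nu(\{s\})$.

**Corollary 1.** Let $\mu$ be the Haar measure, let $\gamma>0$, and let $\varphi$ satisfy $\sin(n\varphi/2)\ne0$. Put

$$\Delta=\frac{R-P}{\alpha}\sin^2\gamma\,\sin^2\frac{n\varphi}2 .$$

Then the quantum strategy $DZ_\varphi$ is more frequent than $D$ whenever

$$\delta<\min\Big(\delta_{\mathcal H},\frac{\sigma_*\Delta}{2K_{\mathcal H}}\Big)\qquad\text{or}\qquad\delta<\frac{\sigma_*\Delta\,u^2}{8(n+2)}.\tag{5}$$

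For odd $n$, the choice $\varphi=\pi$ shows that $\Sigma$ is more frequent than $D$. If also $\gamma=\pi/2$, then $C$ and $\Sigma$ are each more frequent than both $D$ and $Q$. For $n=3$ and $\varphi=\pi$, the same holds with Clifford mutations.

*Proof.* By Theorem 1(b), $W$ cancels in $\rho(sZ_\varphi)-\rho(s)$. By (2), the remaining first-order term at $s=D$ is $\delta\sigma\Delta$. Under either condition in (5), this strictly exceeds twice the error bound. Continuity of $\Pi$ extends the inequality to a neighbourhood of $D$.

For odd $n$ and $\gamma=\pi/2$, the function $W$ is also invariant under $X$, while $\Pi(C)=\Pi(\Sigma)=R$ and $\Pi(D)=\Pi(Q)=P$. The same argument applies. ∎

The first condition in (5) does not involve $u$, so it covers the limit of rare mutations. By Lemma 1, the second involves the network only through $k_0$. It is therefore independent of $N$ for any family of networks with uniformly integrable degrees, such as those with Poisson tails or with power-law tails of exponent above 2.

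### B. Proof of Theorem 1

We first obtain the expansion for an arbitrary mutation law.

**Proposition 1.** For every $\mu$, we have $\rho=1+\delta G+\varepsilon$, where

$$\alpha G(s)=\big\langle v([j],s)-v([i],s)\big\rangle\tag{6}$$

and $\varepsilon$ satisfies (c) and (d).

*Proof.* Let $f$ be a bounded measurable function of a strategy, and put $\|f\|=\int|f|\,d\mu$.

*Step 1: a balance equation.* In the stationary state, $\sum_i\pi_if(s_i)$ has zero mean drift. Blind copying contributes nothing, because $\pi_ip_{ij}$ is symmetric. Also $q_{ij}-q_{ji}=(F_j-F_i)/[\alpha\max(k_i,k_j)]$. Hence

$$u\,[\nu(f)-\mu(f)]=\delta\,\mathbb E\Lambda(\mathbf s),\tag{7}$$

where

$$\Lambda(\mathbf s)=\frac1\alpha\sum_{i,j}c_{ij}(F_j-F_i)f(s_j)=\frac1\alpha\sum_{i,j}c_{ij}F_j\,[f(s_j)-f(s_i)].$$

The first form gives $|\Lambda(\mathbf s)|\le\sum_j\pi_j|f(s_j)|$. The second shows that $\Lambda$ vanishes when all agents have the same strategy. Conditioning on the classes in the second form gives $\mathbb E\Lambda(\mathbf s^\circ)=u\,\mu(fG)$.

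It therefore suffices to prove

$$|\mathbb E\Lambda(\mathbf s)-\mathbb E\Lambda(\mathbf s^\circ)|\le Ku\delta\|f\|\tag{8}$$

with the appropriate $K$. Indeed, (7) and (8) give $|\mu(f\varepsilon)|\le K\delta^2\|f\|$ for every $f$, so $|\varepsilon|\le K\delta^2$ almost everywhere.

*Step 2: the bound (c).* Expand $F_i$ and $F_j$ over hyperedges in the first form of $\Lambda$. Each term is $\pm c_{ij}f(s_j)$ times a number in $[0,1]$, and it depends on at most $n+1$ agents. The weights of the terms sum to $\sum_{i,j}c_{ij}(k_i+k_j)\le2$.

Fix one term. Let $\mathcal B$ be the event that the lineage of one of its agents passes a selective mark. A lineage has mean duration $1/u$, so $\Pr(\mathcal B)\le(n+1)\delta/u$. Outside $\mathcal B$, the term has the same value at $\mathbf s$ and at $\mathbf s^\circ$.

Now follow all backward paths from $j$, allowing both continuations at each selective mark. The strategy $s_j$ is the label of one of the $L\ge1$ mutation marks reached. Paths split at rate $\delta$ and end at rate $u$, so $\mathbb EL\le u/(u-\delta)$. The labels are independent of $L$ and $\mathcal B$. For $\delta\le u/2$ we get

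$$\mathbb E\big[\mathbf 1_{\mathcal B}\big(|f(s_j)|+|f(s_j^\circ)|\big)\big]\le\big[2\Pr(\mathcal B)+\mathbb E(L-1)\big]\|f\|\le(2n+4)\frac\delta u\|f\|.$$

Summing over the terms gives (8) with $K=4(n+2)/u^2$.

*Step 3: the bound (d).* For each agent $r$, fix a sequence of $N-1$ blind copyings that spreads the strategy of $r$ along a spanning tree. A block is a *sweep from $r$* if it contains exactly these marks, in this order. This has probability $\beta_re^{-N(u+\delta)}$, where $\beta_r>0$ depends only on $\mathcal H$.

Retain a sweep from $r$ with probability $\pi_r\min_{r'}\beta_{r'}/\beta_r$, using an independent coin. Blocks are then retained sweeps independently, each with probability at least $\kappa=e^{-2N}\min_r\beta_r$. The root of a retained sweep has law $\pi$.

At the end of the most recent retained sweep, all agents have a common strategy $V$. The state before that block is stationary and independent of the later marks. So $V$ has law $\nu$ and is independent of the marks after the sweep. The corresponding neutral strategy $V^\circ$ has law $\mu$.

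Let $a$ and $b$ be the numbers of mutation marks and selective marks after the sweep. A block contributes to these counts only if no more recent block is a retained sweep. By independence,

$$\mathbb Ea\le\frac{Nu}\kappa,\qquad \mathbb E[ab]\le N^2u\delta\sum_{l,l'\ge1}(1-\kappa)^{\max(l,l',2)-2}.\tag{9}$$

Put $h=\|\rho-1\|_\infty$, which is finite. Condition on the marks after the sweep, but not on their labels. If $a=0$, then $\Lambda(\mathbf s)=\Lambda(\mathbf s^\circ)=0$. If $a\ge1$, each $s_j$ is $V$ or one of the $a$ labels, so the conditional mean of $|\Lambda(\mathbf s)|$ is at most $(1+h+a)\|f\|$. That of $|\Lambda(\mathbf s^\circ)|$ is at most $\|f\|$.

Equations (7) and (9) now give $h\le(2+h)\delta N/\kappa$. For $\delta\le\delta_{\mathcal H}:=\kappa/(2N)$, it follows that

$$h\le4\delta N/\kappa\le2.$$

If $b=0$, then $\mathbf s$ and $\mathbf s^\circ$ are obtained from $V$ and $V^\circ$ by the same operations. The conditional means of $\Lambda$ then differ by the conditional mean of $(\rho(V^\circ)-1)\Lambda(\mathbf s^\circ)$, which is at most $h\|f\|\mathbf 1_{a\ge1}$ in absolute value. If $b\ge1$, they differ by at most $(2+h+a)\|f\|\mathbf 1_{a\ge1}\le5ab\|f\|$.

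So the left side of (8) is at most $(h\,\mathbb Ea+5\,\mathbb E[ab])\|f\|$. By (9) and the bound on $h$, this proves (8) with a constant depending only on $\mathcal H$. ∎

The quantum part of the argument is the following lemma.

**Lemma 2.** Let $\mu$ be phase-symmetric and $e\not\subset B$. Then $v(B,sZ_\varphi)=v(B,s)$. If $\gamma=\pi/2$ and $\mu$ is invariant under $s\mapsto sX$, then also $v(B,sX)=v(B,s)$.

*Proof.* If $B\cap e$ is empty, $v(B,s)$ does not depend on $s$. Otherwise, some other class meets $e$ in $t$ agents, where $1\le t\le n-1<m$.

Precede the strategy of that class by $Z_{2\pi l/m}$, with $l$ uniform modulo $m$. This does not change its law. It multiplies the coefficient of $|1^n\rangle\langle0^n|$ in the initial state by $e^{2\pi ilt/m}$, which has mean zero. In computing $v(B,s)$ we may therefore replace the initial state by

$$\tau=\cos^2\tfrac\gamma2\,|0^n\rangle\langle0^n|+\sin^2\tfrac\gamma2\,|1^n\rangle\langle1^n|.$$

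Phase gates on $B\cap e$ leave $\tau$ unchanged, which proves the first claim.

For $\gamma=\pi/2$, applying $X$ to the qubits of $B\cap e$ has the same effect on $\tau$ as applying it to those of $e\setminus B$. The latter operation is absorbed by the invariance of $\mu$. ∎

*Proof of Theorem 1.* In (6) we have $i\not\sim j$ and $j\in e$, so $e\not\subset[i]$. Thus Lemma 2 applies to every term, except $v([j],s)$ on the event $e\subset[j]$. On that event $v([j],s)=\Pi(s)$. Hence $G=\sigma\Pi/\alpha+W$, with $W$ as in (b) and

$$\sigma=\langle\mathbf 1_{e\subset[j]}\rangle.$$

To bound $\sigma$, take $i\notin e$ and follow the $n+1$ lineages from $e\cup\{i\}$. Each meets neutral marks at rate $1+u$. Suppose that the first mark is a mutation at $i$, and that the next $n-1$ marks join the other members of $e$ to $j$, in any order. Then $e\subset[j]$ and $i\not\sim j$. This event has probability

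$$\frac u{(n+1)(1+u)}\cdot\frac{(n-1)!}{n!\,(1+u)^{n-1}}\prod_{l\in e\setminus\{j\}}p_{lj}.$$

Since $u\le1$, summing gives $\sigma\ge\sigma_*$. Parts (c) and (d) follow from Proposition 1. ∎

The phase thus acts as a tag by which copies of a strategy recognise one another. This resembles classical secret handshakes and tags [19,20], but here the recognition is performed by interference, in a one-shot game with no signals.

### C. The measured level of cooperation

Selection also changes the measured outcomes. Let $M_d$ be the mean payoff in a group with $d$ defectors.

**Corollary 2.** Let $n$ be odd, $\gamma=\pi/2$, and $\mu$ the Haar measure. The stationary probability that a given player in a given hyperedge is measured to cooperate is

$$\frac12+\frac{\delta\sigma\Gamma}\alpha+O(\delta^2+u),\qquad \Gamma=\frac1{8n(2n+1)}\sum_{d=0}^n\frac{\binom nd^2}{\binom{2n}{2d}}(n-2d)(M_d-M_{n-d}).$$

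The implied constant depends only on $\mathcal H$. If $M_d>M_{n-d}$ for all $d<n/2$, then $\Gamma>0$. In the three-player game, $\Gamma=(T+71)/420$.

*Proof.* By (9), with probability $1-O(u)$ all agents use the strategy $V$, which has law $\nu$. It therefore suffices to compute $\nu(\chi)$, where $\chi(s)$ is the probability that a player cooperates when all use $s$.

Put $\xi=(z+w)/2$, $\eta=(z-w)/2$ and $r_d=\operatorname{Re}(\xi^{n-d}\eta^d)$. By (3), the probability of an outcome $\omega$ with $d$ defectors is the sum of two parts. The part that is even in $\omega$ depends on the strategy only through $x$. The odd part is

$$2^{-n-1}\operatorname{Re}\Big[\prod_i(z+\omega_iw)-\prod_i(z-\omega_iw)\Big]=\tfrac12(r_d-r_{n-d}).$$

Consequently,

$$\chi=\frac12+\frac12\sum_d\binom nd\frac{n-2d}n\,r_d,\qquad \Pi=\Pi_0(x)+\frac12\sum_d\binom nd(M_d-M_{n-d})\,r_d$$

for some function $\Pi_0$.

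For $U\in SU(2)$ we have $\xi=\overline{U_{00}}^{\,2}$ and $\eta=-U_{01}^2$. Under the Haar measure, $|\xi|=1-|\eta|$ is uniform on $[0,1]$, and the two arguments are uniform, all three being independent. So the $r_d$ are orthogonal, and

$$\mu(r_d^2)=\Big[2(2n+1)\binom{2n}{2d}\Big]^{-1}.$$

Each $r_d$ changes sign under $s\mapsto sZ_{\pi/n}$, so it is also orthogonal to $1$, $W$ and $\Pi_0(x)$. Integrating $\chi-\tfrac12$ against the density in Theorem 1 gives the formula. For three players, $(M_0,M_1,M_2,M_3)=(6,(T+6)/3,10/3,1)$. ∎

So for small $\delta$ and $u\ll\delta$, cooperation is the more common outcome on every network, however large the fixed temptation is.

### D. The strategies of Pawela and Sładkowski

In [1], $D$ and $Q$ were repeatedly observed with equal frequencies. An exact symmetry relates them at every strength of selection.

**Proposition 2.** Let $n$ be odd and $\gamma=\pi/2$. On the set $\{C,D,H,Q,\Sigma\}$, the relabelling $C\leftrightarrow\Sigma$, $D\leftrightarrow Q$ preserves every payoff. It is therefore a symmetry of the dynamics of [1] on every hypergraph. In our dynamics, if $\mu$ is a law on this set invariant under the relabelling, then $\nu(D)=\nu(Q)$ and $\nu(C)=\nu(\Sigma)$ for all $u$ and $\delta$.

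*Proof.* The relabelling acts as $(z,w,x)\mapsto(-z,w,-x)$. Each product in (3) contains an even number of factors $z$ or $x$, so it is unchanged. The imitation rule depends on the strategies only through the payoffs, and the stationary law is unique. ∎

Next let mutations be uniform on the Pauli strategies $\{C,D,Q,\Sigma\}$. This law is invariant under $Z_{2\pi/m}$ for $m=2$, but not for $m\ge3$. The following theorem shows that the condition $m\ge n$ cannot be dropped.

For $e=\{j,l,l'\}$, let $\sigma_1=\langle\mathbf 1_{l\sim l'\not\sim j}\rangle$. Let $\sigma_2$ be the bracket of the indicator that one of $l,l'$ lies in $[j]$ and the other in $[i]$. The terms with $i=l$ show that $\sigma_1>0$.

**Theorem 2.** In the three-player game with $\gamma=\pi/2$ and uniform Pauli mutations,

$$\nu(\Sigma)-\nu(D)=\frac{\delta\sigma_1}{8\alpha}(T_*-T)+O(\delta^2),\qquad T_*=5+\frac{10\sigma-7\sigma_2}{\sigma_1}.$$

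Thus, for small $\delta$, the strategies $C$ and $\Sigma$ are the more frequent ones when $T<T_*$, and $D$ and $Q$ are when $T>T_*$.

*Proof.* Under $\mu$, the numbers $z$ and $w$ are independent uniform signs, and $x=zw$. Insert (3) into (4) and average over the classes other than $B$. The terms in $x$ give constants. The cubic terms vanish if some player is the only member of $e$ in a class other than $B$.

Up to additive constants, $v(B,s)$ is therefore zero except in three cases, where $w=w(s)$:

- it is $\frac52w$ if $e\subset B$;
- it is $-\frac{T-5}4w$ if $B\cap e=\{j\}$ and $l\sim l'$;
- it is $\frac74w$ if $B\cap e$ consists of one of $l,l'$, and the other lies in $[j]$.

By (6),

$$\alpha G(s)=\text{const}+\tfrac14w(s)\big[10\sigma-(T-5)\sigma_1-7\sigma_2\big].$$

Since $\nu(s)=\rho(s)/4$ and $w(\Sigma)=-w(D)=1$, Propositions 1 and 2 finish the proof. ∎

As an example, take the complete 3-hypergraph and let $u\to0$. The neutral genealogy is Kingman's coalescent, in which the expected number of mutations carried by exactly $t$ members of a sample is a constant times $u/t$ [21]. To first order in $u$, a sample of $r$ agents therefore splits into two specified classes of sizes $t$ and $r-t$ with probability proportional to $\big(\frac1t+\frac1{r-t}\big)/\binom rt$.

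The agent $i$ belongs to $e$ with probability $2/(N-1)$. Combining the cases $r=3$ and $r=4$ gives $\sigma:\sigma_1:\sigma_2\to(N-3):N:N$, and so

$$T_*\to8-\frac{30}N .$$

The simulations in [1] show a transition near $T=8$. They concern other networks and strong selection, so we do not claim that this formula explains it.

That the mutation law can change the outcome of evolution is known for classical repeated games [22]. Here, passing from Pauli to Clifford mutations removes the critical temptation on every network.

## VII. Conclusions

We have computed the long-run frequencies of quantum strategies on an arbitrary hypergraph network to first order in the selection rate, with controlled errors. With the Pauli strategies alone, defection overtakes $\Sigma$ above a critical temptation $T_*$ that depends on the network. With Haar or Clifford mutations, $\Sigma$ is more frequent than defection in the three-player game for every network, temptation, nonzero entanglement and mutation rate. With Haar mutations, a phase-shifted version of defection has the same advantage for any number of players.

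These results compare long-run frequencies under weak selection, and the admissible selection rate in (5) depends on the payoffs and the entanglement. They do not say that $\Sigma$ takes over the population, or that it is the most frequent of all strategies. The ranking under strong selection remains open.
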